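\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

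\begin{document}

\title[Degenerations via residues]{Degenerations of cluster type varieties via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga and Z\'u\~niga proved that a mildly singular limit of toric pairs, or of cluster type pairs, is a finite quotient of a pair of the same kind, and that almost no weighted projective plane has a non-trivial klt degeneration. We give short proofs of these three theorems. The first two come from the residue of the volume form of the torus along the central fiber. They need neither the minimal model program nor the theory of complexity, and they show that the quotient can be omitted when the central fiber is reduced. For the third, we show that every klt degeneration of $\pp(a,b,c)$ is a product if $h^0(-6K)=1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the properties of a Fano variety, or of a log Calabi--Yau pair, that survive in a limit with klt singularities. The model case is the projective plane. In~\cite{Man91}, Manetti studied its limits with quotient singularities. In~\cite{HP10}, Hacking and Prokhorov identified them as the partial smoothings of the planes $\pp(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. In~\cite{MZ25}, Moraga and Z\'u\~niga took up the problem for singular toric surfaces and for \emph{cluster type pairs}. These are the log Calabi--Yau pairs $(X,B)$ for which $X\setminus B$ contains a dense algebraic torus, up to a subset of codimension two of the torus (see~\cite{Cor23,EFM24} and the survey~\cite{Mor26}).

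There are several related results. In~\cite{JM24}, Ji and Moraga studied the constructibility of the cluster type condition. In~\cite{MO26}, Moraga and Oda showed that it is constant in families of pairs on terminal Fano threefolds with constant class group and a simultaneous $\qq$-factorial dlt modification. Limits of Hirzebruch surfaces and of smooth del Pezzo surfaces are treated in~\cite{Zun26} and~\cite{MZ26}.

Our purpose is to give simpler proofs of the three general theorems of~\cite{MZ25}, namely Theorems 1.1, 1.2, and 1.3 there. We keep their numbering, and each statement below contains the original one.

\subsection{Degenerations of cluster type pairs}

Given a fibration $\pi\colon\X\to\dd$ over the germ of a disk, we write $\X_0$ for the support of the central fiber. The divisor $\pi^*\{0\}$ is allowed to be non-reduced. The boundary $\B_0$ on $\X_0$ is the one given by adjunction.

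\begin{theorem}\label{thm:toric}
Let $\pi\colon\X\to\dd$ be a projective fibration. Suppose that $(\X,\X_0)$ is plt, that $(\X,\X_0+\B)$ is log Calabi--Yau over $\dd$, and that $(\X_t,\B_t)$ is a toric pair for $t\neq0$. Then $(\X_0,\B_0)$ is the quotient of a toric pair by a finite cyclic group. If $\pi^*\{0\}$ is reduced, then $(\X,\B)$ is the product of a toric pair with $\dd$.
\end{theorem}

\begin{theorem}\label{thm:ct}
Let $\pi\colon\X\to\dd$ be a projective Fano fibration. Suppose that $(\X,\X_0+\B)$ is log Calabi--Yau over $\dd$, that $(\X,\X_0)$ is plt and is purely terminal away from $\B$, and that $(\X_t,\B_t)$ is of cluster type for $t\ne0$. Then $(\X_0,\B_0)$ is the quotient of a cluster type pair by a finite cyclic group. If $\pi^*\{0\}$ is reduced, then $(\X_0,\B_0)$ is itself of cluster type.
\end{theorem}

In~\cite{MZ25}, both theorems rest on the characterization of toric morphisms by their complexity~\cite{MS21}. The second also uses dlt modifications, class groups in families, and a relative minimal model program. We replace all of this by one observation. After a base change, take coordinates $x_1,\dots,x_n$ on the torus in the generic fiber, and scale them by powers of $t$ to have order zero along $\X_0$. Log canonicity forces the form
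\[
\frac{dt}{t}\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}
\]
to have a pole along $\X_0$. Its residue is then non-zero, so the $x_i$ remain algebraically independent on $\X_0$. They are the coordinates of the torus that we are looking for.

This observation is an elementary instance of the fact that the essential skeleton of a torus consists of monomial valuations (see~\cite{KS06,KY23}). It is also close to the specialization of logarithmic volume forms due to Chambert-Loir, Kontsevich, and Tschinkel~\cite{CKT23}. We prove what we need directly.

\subsection{Degenerations of singular surfaces}

The third theorem concerns weighted projective planes without a boundary.

\begin{theorem}\label{thm:wps}
Let $P=\pp(a,b,c)$ be well-formed, with $h^0(P,-6K_P)=1$. Then every $\qq$-Gorenstein klt degeneration of $P$ is isomorphic to $P\times\dd$. The hypothesis fails for only $O(N^2\log^2N)$ well-formed triples in $[1,N]^3$. In particular, outside a set of triples of density zero, $\pp(a,b,c)$ has only trivial $\qq$-Gorenstein klt degenerations.
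\end{theorem}

The proof in~\cite{MZ25} constructs a $1$-complement by following the singular points to the central fiber and analyzing several baskets of singularities. We never determine the singularities of the central fiber. If the limit of the toric boundary is log canonical, then Theorem~\ref{thm:toric} applies. If it is not, then one application of Kawamata--Viehweg vanishing gives a second section of $-6K$. This last step is Shokurov's method of lifting complements from a curve~\cite{Sho92,Sho00,Pro01}, and we include a full proof of the easy case that is required.

Our exceptional set of triples differs from the one in~\cite{MZ25}. It contains the squares of Markov triples and the triples $(1,1,n)$. The results of~\cite{MZ25} on those two special families are not reproved here.

Section~\ref{sec:prelim} fixes the conventions and records two routine reductions. Section~\ref{sec:ct} contains the proofs of Theorems~\ref{thm:toric} and~\ref{thm:ct}, and Section~\ref{sec:surf} contains the proof of Theorem~\ref{thm:wps}. Section~\ref{sec:ex} gives two examples and a question.

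\section{Preliminaries}\label{sec:prelim}

The ground field is $\cc$, and the disk $\dd$ may be shrunk at any time. We set $R=\cc\{t\}$, the discrete valuation ring of convergent power series, and $K=\operatorname{Frac}R$. A projective family over $\dd$ is also regarded as a projective $R$-scheme, with generic fiber $\X_K$. A \emph{fibration} has normal total space and connected fibers. It is \emph{Fano} if $-K_\X$ is ample over $\dd$.

\subsection{Singularities of pairs}

In this subsection, we fix terminology and state the standard results that we use. We follow~\cite{KM98}, except that $a_E(X,B)$ denotes the \emph{log} discrepancy.

\begin{definition}
A pair $(\X,\Delta)$ is \emph{log Calabi--Yau over $\dd$} if it is lc and $K_\X+\Delta\sim_\qq0$ over $\dd$. A plt pair $(\X,\X_0)$ is \emph{purely terminal} if the pair $(\X_0,\Diff_{\X_0}(0))$ given by adjunction is terminal. A \emph{klt degeneration} of $P$ is a projective fibration with $\X_t\simeq P$ for $t\neq0$, with $\pi^*\{0\}=\X_0$, and with $(\X,\X_0)$ plt. In particular, its total space is $\qq$-Gorenstein.
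\end{definition}

\begin{enumerate}
\item[(F1)] Let $f\colon X'\to X$ be a finite surjective morphism of normal varieties with $K_{X'}+\Delta'=f^*(K_X+\Delta)$. If $(X,\Delta)$ is lc, plt, or terminal, then so is $(X',\Delta')$~\cite[Proposition 5.20]{KM98}.
\item[(F2)] If $(X,S)$ is plt with $S$ reduced, then $S$ is normal. Suppose also that $S$ is Cartier. Then $S$ is klt, and for a $\qq$-Cartier divisor $B\ge0$ with no component in $S$, the pair $(X,S+B)$ is lc near $S$ if and only if $(S,B|_S)$ is lc~\cite[Theorem 5.50 and Proposition 5.51]{KM98}.
\item[(F3)] If $X$ is klt and $D$ is a $\qq$-Cartier Weil divisor, then $\oo_X(D)$ is Cohen--Macaulay~\cite[Corollary 5.25]{KM98}. If moreover $X$ is projective and $D-K_X$ is ample, then $H^1(X,\oo_X(D))=0$~\cite[Theorem 1-2-5]{KMM87}.
\item[(F4)] If $A$ is an ample $\qq$-divisor on a smooth projective surface $Y$, then $H^1(Y,K_Y+\lceil A\rceil)=0$. On a surface, no normal crossing hypothesis is needed~\cite[Theorem 5.1]{Sak84}.
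\end{enumerate}

\subsection{Cluster type pairs}

In this subsection, we pass from the closed fibers to the generic fiber.

\begin{definition}
A \emph{toric pair} $(T,B_T)$ is a projective toric variety with its reduced invariant boundary. A \emph{torus chart} on an $n$-dimensional pair $(X,B)$ is an open embedding $\G_m^n\setminus Z\hookrightarrow X\setminus\Supp B$, where $Z$ is closed of codimension at least two. Over a non-closed field, $\G_m^n$ means the split torus. A log Calabi--Yau pair is of \emph{cluster type} if it has a torus chart.
\end{definition}

The next lemma is well known; compare~\cite[Lemma 2.1]{Via13}.

\begin{lemma}\label{lem:generic}
Let $\X\to\dd$ be a projective fibration and $\B$ a $\qq$-divisor on $\X$. There are a point $t_0\ne0$ and a field isomorphism $\overline K\simeq\cc$ that identifies $(\X_{\overline K},\B_{\overline K})$ with $(\X_{t_0},\B_{t_0})$.

Consequently, if the pairs $(\X_t,\B_t)$ with $t\ne0$ are toric (resp.\ of cluster type), then over $K(t^{1/d})$, for $d$ divisible enough, the pair $(\X_K,\B_K)$ becomes the base change of a complex toric pair (resp.\ acquires a torus chart).
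\end{lemma}

\begin{proof}
The equations of $\X$ and of the components of $\B$ have finitely many holomorphic functions as coefficients. These generate a countable ring. Choose $t_0\neq0$ outside the countably many zeros of its non-zero elements. Evaluation at $t_0$ embeds its fraction field $k$ in $\cc$. Both $\overline K$ and $\cc$ are algebraically closed, of transcendence degree $2^{\aleph_0}$ over $k$. So the embedding extends to the required isomorphism.

An isomorphism with a toric pair, or a torus chart, over $\overline K$ is defined over a finite extension of $K$. By Puiseux's theorem, $\overline K=\bigcup_dK(t^{1/d})$.
\end{proof}

\subsection{Base change}

In this subsection, we check that taking a root of $t$ preserves our hypotheses. Let $\pi\colon\X\to\dd$ be a projective fibration with $(\X,\X_0)$ plt and $(\X,\X_0+\B)$ log Calabi--Yau over $\dd$. The divisor $\X_0$ is connected and normal by (F2), hence prime. Write $\pi^*\{0\}=m\X_0$. Note that $\X_0$ is not a component of $\B$.

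\begin{lemma}\label{lem:base}
Let $d$ be a multiple of $m$ and let $\dd'\to\dd$ be given by $t=s^d$. Let $\X'$ be the normalization of $\X\times_\dd\dd'$, with projection $f\colon\X'\to\X$, and set $\B'=f^*\B$. Then the following statements hold:
\begin{enumerate}
\item $\X_0'=\divi(s)$ is a normal prime divisor, and $(\X',\X_0'+\B')$ is log Calabi--Yau over $\dd'$;
\item $(\X_0,\B_0)$ is the crepant quotient of $(\X_0',\B_0')$ by $\mu_d$;
\item if $(\X,\X_0)$ is purely terminal away from $\B$, then $\X_0'\setminus\Supp\B'$ is terminal; and
\item if $m=1$, then $\X'=\X\times_\dd\dd'$ and $(\X_0',\B_0')=(\X_0,\B_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $f$ is the quotient by $\mu_d$, and it is \'etale away from $\X_0$. Near a general point of $\X_0$ we can write $t=z^m$ for a local coordinate $z$. The branches of $s^d=z^m$ are $z=\zeta s^{d/m}$ with $\zeta^m=1$, and $s$ is a coordinate on each. Thus $\divi(s)$ is reduced and $K_{\X'}+\X_0'=f^*(K_\X+\X_0)$. By (F1), the pair $(\X',\X_0')$ is plt and $(\X',\X_0'+\B')$ is log Calabi--Yau. The fiber $\X_0'$ is connected, and normal by (F2). This proves (1).

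Taking $\mu_d$-invariants is exact, so $\X_0=\X_0'/\mu_d$. If $f_0$ is the quotient map, then adjunction gives
\[
K_{\X_0'}+\B_0'=f_0^*(K_{\X_0}+\B_0)
\quad\text{and}\quad
K_{\X_0'}=f_0^*(K_{\X_0}+\Diff_{\X_0}(0)).
\]
This proves (2), and (3) follows from (F1). If $m=1$, then $\X\times_\dd\dd'$ is flat over $\dd'$ with normal fibers, so it is already normal. This proves (4).
\end{proof}

\section{Degenerations of cluster type pairs}\label{sec:ct}

In this section, we deduce the first two theorems from the following lemma.

\begin{lemma}\label{lem:residue}
Let $\pi\colon\X\to\dd$ be a projective fibration such that $\X_0=\pi^*\{0\}$ is a normal prime divisor, and let $(\X,\X_0+\B)$ be log Calabi--Yau over $\dd$. Let $x_1,\dots,x_n$ be the coordinates of a torus chart on $(\X_K,\B_K)$, multiplied by powers of $t$ so that $\ord_{\X_0}(x_i)=0$. Then the birational map
\[
\phi\colon\G^n_{m,R}=\Spec R[x_1^{\pm1},\dots,x_n^{\pm1}]\dashrightarrow\X
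\]
is an isomorphism at the generic points of the two central fibers. Moreover, writing $\bar x_i=x_i|_{\X_0}$, the form $\omega_0=d\log\bar x_1\wedge\dots\wedge d\log\bar x_n$ on $\X_0$ has divisor $-\B_0$.
\end{lemma}

\begin{proof}
Set $\omega=d\log t\wedge d\log x_1\wedge\dots\wedge d\log x_n$. For some $r\geq1$, there is a rational $r$-canonical form $\Omega$ on $\X$ with divisor $-r(\X_0+\B)$. The function $\Omega/\omega^{r}$ has no zero or pole along any divisor of $\G^n_{m,K}$, so it is a unit of $K[x_1^{\pm1},\dots,x_n^{\pm1}]$. After multiplying $\Omega$ by a unit of $R$, we have
\[
\Omega=t^k x_1^{e_1}\cdots x_n^{e_n}\,\omega^{r}
\]
for some integers $k,e_1,\dots,e_n$.

Log canonicity says that $\Omega$ has poles of order at most $r$ on every normal birational model of $\X$ that is proper over $\dd$. On the model $(\pp^1)^n\times\dd$, the form $\omega$ has simple poles along $x_i=0$, $x_i=\infty$, and $t=0$. Hence $e_i=0$ for all $i$, and $k\ge0$. On the other hand, $\omega$ has at most a simple pole along $\X_0$, so
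\[
-r=\ord_{\X_0}\Omega=k+r\ord_{\X_0}\omega\ \geq\ k-r.
\]
Therefore $k=0$ and $\divi(\omega)=-\X_0-\B$. The residue of $\omega$ along $\X_0$ is $\omega_0$. So $\omega_0$ is non-zero, and it has divisor $-\B_0$ by adjunction.

Since $\omega_0\ne0$, the functions $\bar x_i$ are algebraically independent over $\cc$. Thus an element of $R[x_1^{\pm1},\dots,x_n^{\pm1}]$ that is not divisible by $t$ does not vanish along $\X_0$. In other words,
\[
R[x_1^{\pm1},\dots,x_n^{\pm1}]_{(t)}\subseteq\oo_{\X,\X_0}.
\]
These are discrete valuation rings with the same fraction field, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Lemmas~\ref{lem:generic} and~\ref{lem:base}, there is a base change $(\X',\B')\to\dd'$ with reduced central fiber whose generic fiber is that of $(T,B_T)\times\dd'$, for a toric pair $(T,B_T)$. Scaling the torus coordinates by powers of $s$ is an automorphism of this generic fiber. So, by Lemma~\ref{lem:residue}, we may assume that the map $T\times\dd'\dashrightarrow\X'$ is an isomorphism in codimension one.

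We conclude by the argument of Matsusaka and Mumford~\cite{MM64}. Let $H$ be an ample divisor on $\X'$. The class group of the generic fiber is generated by invariant divisors, and the central fiber is principal. Hence the strict transform of $H$ is linearly equivalent to $A\times\dd'$ for an invariant divisor $A$ on $T$. The divisor $A$ is ample, as one sees on the generic fiber. The section rings of $H$ and $A\times\dd'$ agree, and taking $\Proj$ gives
\begin{equation}\label{eq:product}
(\X',\B')\simeq(T,B_T)\times\dd'.
\end{equation}
By Lemma~\ref{lem:base}.(2), we get $(\X_0,\B_0)\simeq(T,B_T)/\mu_d$.

Now assume that $\pi^*\{0\}$ is reduced. Then $\mu_d$ acts on $\X'\setminus\B'\simeq\G_m^n\times\dd'$, trivially on the central fiber. For $g\in\mu_d$, the unit $g^*x_i$ must therefore be $u(s)x_i$ with $u(0)=1$. The average $\frac1d\sum_gg^*x_i$ has the same form, so we may use it in place of $x_i$. This makes~\eqref{eq:product} equivariant for the trivial action on $T$. Taking quotients gives $(\X,\B)\simeq(T,B_T)\times\dd$.
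\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
The divisor $\B\sim_\qq-K_\X$ is ample, so $\U=\X\setminus\Supp\B$ is affine. This remains true on a finite cover. By Lemmas~\ref{lem:generic} and~\ref{lem:base}, we may thus assume that we are in the setting of Lemma~\ref{lem:residue}, with $\U$ affine and $\U_0=\U\cap\X_0$ terminal. It suffices to find a torus chart on $(\X_0,\B_0)$, which is log Calabi--Yau by adjunction.

The map $\phi\colon\G^n_{m,R}\dashrightarrow\U$ is defined at every point of codimension one. For points of the generic fiber, this is part of the definition of a torus chart. For the generic point of the central fiber, it is Lemma~\ref{lem:residue}. The source is normal and the target is affine, so $\phi$ is a morphism. By Lemma~\ref{lem:residue}, it restricts to a birational morphism
\[
\phi_0\colon\G_m^n\to\U_0 .
\]
The form $\omega_0$ has no zeros or poles on $\U_0$, and its pull-back has none on $\G_m^n$. Hence $a_F(\U_0)=1$ for every prime divisor $F\subset\G_m^n$. As $\U_0$ is terminal, $\phi_0$ contracts no divisor. By Zariski's main theorem, $\phi_0$ is an open embedding outside a closed subset of codimension at least two, so it is a torus chart.
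\end{proof}

\section{Complements on degenerations of klt surfaces}\label{sec:surf}

In this section, we prove Theorem~\ref{thm:wps}. We begin with the arithmetic behind Shokurov's complements on $\pp^1$~\cite[Section 5]{Sho92}.

\begin{lemma}\label{lem:arith}
Let $\gamma_i\in[0,1)$ be finitely many numbers with $\sum\gamma_i<2$. Then $\sum\lfloor(\ell+1)\gamma_i\rfloor\le2\ell$ for some $\ell\in\{1,2,3,4,6\}$.
\end{lemma}

\begin{proof}
Arrange that $\gamma_1\ge\gamma_2\ge\cdots$, adding zeros if necessary. Suppose that the inequality fails for $\ell=1,2,3,4$. Failure for $\ell=1$ gives $\gamma_3\ge\frac12$. If $\gamma_2<\frac23$, then failure for $\ell=2$ requires $\gamma_1\ge\frac23$ and $\gamma_4\ge\frac13$, contradicting $\sum\gamma_i<2$. So $\gamma_2\geq\frac23$, and hence $\gamma_4<\frac16$. Failure for $\ell=3$ now gives $\gamma_1\ge\frac34$, and hence $\gamma_3<\frac35$. Failure for $\ell=4$ then gives $\gamma_1\ge\frac45$. From $\sum\gamma_i<2$ we obtain $\gamma_1<\frac56$, $\gamma_2<\frac7{10}$, $\gamma_3<\frac8{15}$, and $\gamma_4<\frac1{30}$. Thus $\sum\lfloor7\gamma_i\rfloor\le5+4+3=12$.
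\end{proof}

\begin{proposition}\label{prop:lc}
Let $S$ be a projective klt surface with $-K_S$ ample, and let $B\in|-K_S|$. If $(S,B)$ is not lc, then $h^0(S,-6K_S)\ge2$.
\end{proposition}

\begin{proof}
The proof has two steps.

\medskip
\textit{Step 1}: We find a resolution $g\colon Y\to S$, a divisor $B_Y\in|-K_Y|$, a component $E$ of $B_Y$ of multiplicity at least two, and a $\qq$-divisor $\Gamma$ such that $-(K_Y+E+\Gamma)$ is ample. Here $\Gamma$ has coefficients in $[0,1)$ and does not contain $E$.

\medskip
Let $F$ be a divisor over $S$ computing the log canonical threshold of $B$. The threshold is less than one, so $a_F(S,B)<0$. For a rational number $c$ slightly below the threshold, $(S,cB)$ is klt and $a_F(S,cB)<1$. Starting from the minimal resolution, blow up the center of $F$ until it is a curve~\cite[Lemma 2.45]{KM98}. Call the result $g\colon Y\to S$, and write
\[
K_Y+\Theta=g^*(K_S+cB),\qquad K_Y+B_Y=g^*(K_S+B).
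\]
The divisor $\Theta$ is effective. Indeed, the log pull-back of $cB$ is effective on the minimal resolution. It has multiplicity at least one at each point that we blow up, since otherwise the pair would be terminal there~\cite[Theorem 4.5]{KM98}. So $\Theta$ has coefficients in $[0,1)$. The divisor $B_Y\ge\Theta$ belongs to $|-K_Y|$, and it contains $F$ with multiplicity at least two.

The divisor $-(K_Y+\Theta)$ is nef and big. By Kodaira's lemma, we can make it ample by adding a small effective $\qq$-divisor to $\Theta$, keeping the coefficients below one. Let $\lambda>0$ be the least number for which $(1-\lambda)\Theta+\lambda B_Y$ has a component $E$ of coefficient one. Because of $F$, we have $\lambda<1$, and so $E$ has multiplicity at least two in $B_Y$. After a small general increase of the coefficients of $\Theta$ along $B_Y$, the component $E$ is unique. Write $(1-\lambda)\Theta+\lambda B_Y=E+\Gamma$. Then
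\[
A:=-(K_Y+E+\Gamma)\sim_\qq-(1-\lambda)(K_Y+\Theta)
\]
is ample.

\medskip
\textit{Step 2}: We lift a section from $E$.

\medskip
We have $2p_a(E)-2+\Gamma\cdot E=-A\cdot E<0$. So $E\simeq\pp^1$ and $\Gamma\cdot E<2$. Apply Lemma~\ref{lem:arith} to the coefficients of $\Gamma$, listing the coefficient of a component $C$ exactly $C\cdot E$ times. We obtain $\ell\le6$ such that
\[
L:=-\ell(K_Y+E)-\lfloor(\ell+1)\Gamma\rfloor
\]
has non-negative degree on $E$. Since $L-E=K_Y+\lceil(\ell+1)A\rceil$, we have $H^1(Y,L-E)=0$ by (F4). Thus a non-zero section of $L|_E$ lifts to $Y$, and some $M\in|L|$ does not contain $E$. The divisors
\[
M+\ell E+\lfloor(\ell+1)\Gamma\rfloor\qquad\text{and}\qquad\ell B_Y
\]
belong to $|-\ell K_Y|$ and have different multiplicities along $E$. As $-K_S$ is effective, we conclude that
\[
h^0(S,-6K_S)\ge h^0(S,-\ell K_S)\ge h^0(Y,-\ell K_Y)\ge2.\qedhere
\]
\end{proof}

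The next two lemmas hold in any dimension.

\begin{lemma}\label{lem:sections}
Let $\X\to\dd$ be a klt degeneration of a weighted projective space $P$. Then $-K_\X$ is ample. For $\ell\geq1$, the $R$-module $H^0(\X,-\ell K_\X)$ is free of rank $h^0(P,-\ell K_P)$, and its reduction modulo $t$ is $H^0(\X_0,-\ell K_{\X_0})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, we have $\X_{\overline K}\simeq P_{\overline K}$, which has Picard group $\zz$. So if $H$ is ample on $\X$, then $-K_\X\sim_\qq\alpha H$ on $\X_K$ for some $\alpha>0$. The same holds on $\X$, since $\X_0$ is prime and principal.

By (F3), the sheaf $\mathcal F=\oo_\X(-\ell K_\X)$ is Cohen--Macaulay, and hence so is $\mathcal F/t\mathcal F$. The latter agrees with $\oo_{\X_0}(-\ell K_{\X_0})$ on the smooth locus of $\X_0$, and therefore everywhere. By (F3) again, $H^1(\mathcal F/t\mathcal F)=0$. Nakayama's lemma gives $H^1(\mathcal F)=0$, so $H^0(\mathcal F)/tH^0(\mathcal F)=H^0(\mathcal F/t\mathcal F)$. Finally, $H^0(\mathcal F)$ is finitely generated and torsion-free, and its rank can be computed over $\overline K$.
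\end{proof}

\begin{lemma}\label{lem:count}
Fix $n\geq2$ and $\ell\geq1$. The number of well-formed $(a_0,\dots,a_n)\in[1,N]^{n+1}$ for which $P=\pp(a_0,\dots,a_n)$ has $h^0(P,-\ell K_P)>1$ is $O(N^n\log^nN)$.
\end{lemma}

\begin{proof}
A basis of $H^0(P,-\ell K_P)$ is given by the monomials $\prod z_j^{\ell+i_j}$, where
\begin{equation}\label{eq:relation}
i_0a_0+\dots+i_na_n=0\quad\text{and}\quad i_j\in\zz_{\ge-\ell}.
\end{equation}
So we must count the weights for which~\eqref{eq:relation} has a non-zero solution. Such a solution has a negative entry, say $-\ell\le i_0\le-1$. Then $a_0$ is determined by $i_0$ and the pairs $(a_j,i_j)$ with $j\ge1$. Since $i_ja_j\le n\ell N$, there are at most $CN/a_j$ choices of $i_j$ for a given $a_j$, where $C=(n+1)\ell+1$. The number of weights is therefore at most
\[
(n+1)\,\ell\,\Big(\sum_{a=1}^N\frac{CN}{a}\Big)^n=O(N^n\log^nN).\qedhere
\]
\end{proof}

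\begin{proof}[Proof of Theorem~\ref{thm:wps}]
Let $\X\to\dd$ be a klt degeneration of $P$. Since $h^0(P,-6K_P)=1$, the toric boundary is the only member of $|-K_P|$. By Lemma~\ref{lem:sections}, there is a divisor $\B\in|-K_\X|$ that does not contain $\X_0$. For $t\neq0$, its restriction $\B_t$ must be the toric boundary. By the same lemma, $\X_0$ is a klt del Pezzo surface with $h^0(\X_0,-6K_{\X_0})=1$. So $(\X_0,\B_0)$ is lc by Proposition~\ref{prop:lc}, and $(\X,\X_0+\B)$ is lc by (F2). Theorem~\ref{thm:toric} gives $\X\simeq P\times\dd$. The count is Lemma~\ref{lem:count} with $n=2$ and $\ell=6$.
\end{proof}

\begin{remark}
At the price of one deep theorem, the density statement extends to every dimension $n\geq2$. By Birkar's boundedness of complements~\cite[Theorem 1.1]{Bir19}, there is $\ell=\ell(n)$ such that every klt Fano $n$-fold $X$ has a divisor $M\in|-\ell K_X|$ with $(X,\frac1\ell M)$ lc. Suppose that $P=\pp(a_0,\dots,a_n)$ has $h^0(P,-\ell K_P)=1$. On $\X_0$ we then have $M=\ell\B_0$ by Lemma~\ref{lem:sections}. This replaces Proposition~\ref{prop:lc} in the proof above, and Lemma~\ref{lem:count} shows that almost all weights qualify.
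\end{remark}

\section{Examples and questions}\label{sec:ex}

In this section, we illustrate the hypotheses of Theorems~\ref{thm:ct} and~\ref{thm:wps}.

\begin{example}
This example shows what terminality does in the proof of Theorem~\ref{thm:ct}. Consider the affine family
\[
\U=\{uv=(z-1)(z-1-t)\}\subset\mathbb A^2\times\G_m\times\dd
\]
and the morphisms $\phi_t\colon\G_m^2\to\U_t$ given by
\[
\phi_t(x,z)=\big(x(z-1),\ x^{-1}(z-1-t),\ z\big).
\]
For $t\ne0$, the morphism $\phi_t$ is an open embedding. The limit $\phi_0$ is still a crepant birational morphism, but it contracts the curve $z=1$ to the $A_1$ point of $\U_0$.
\end{example}

\begin{example}
Let $q\ge85$ be odd, with $7\nmid q+1$. Then $P=\pp(q,q+1,q+8)$ is well-formed. Let $(i,j,k)$ be a solution of~\eqref{eq:relation} with $\ell=6$, and set $e=i+j+k$. We have
\[
qe=-j-8k\le54\quad\text{and}\quad(q+8)e=8i+7j\ge-90,
\]
so $e=0$. Thus $(i,j,k)=k\cdot(7,-8,1)$, and the bounds $i,j\geq-6$ force $k=0$. By Theorem~\ref{thm:wps}, every klt degeneration of $P$ is a product. The first plane in this series is $\pp(85,86,93)$.
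\end{example}

The number $6$ in Theorem~\ref{thm:wps} comes from Proposition~\ref{prop:lc}, which does not use that $S$ is a limit of weighted projective planes. This suggests the following question.

\begin{question}
Let $P$ be a well-formed weighted projective plane with $h^0(P,-K_P)=1$. Is every klt degeneration of $P$ a product?
\end{question}

\end{document}
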